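# The Real Analytic Diffeomorphism Group of an Open Manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a real analytic manifold which is diffeomorphic to the interior of a compact connected manifold, for instance $\mathbb R^n$. We show that the group of all real analytic diffeomorphisms of $M$ is a real analytic Lie group in the convenient sense, modeled on the space of all real analytic vector fields. No condition at infinity is imposed. Likewise the real analytic mappings from $M$ to any finite dimensional real analytic manifold form a real analytic manifold, and the exponential law holds. The charts are defined by real analytic feedback equations in Hilbert space.

**Contents**

0. Introduction
1. Curves of real analytic mappings
2. Manifolds of finite type
3. Moving hypersurfaces
4. The feedback laws
5. Construction of charts
6. Manifolds of mappings and the diffeomorphism group

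## 0. Introduction

Do the real analytic diffeomorphisms of a real analytic manifold $M$ form a real analytic manifold in their own right? Kriegl and Michor ask this in [10], and their cartesian closed calculus gives a positive answer for compact $M$. A smooth structure had been described earlier by Leslie [13]. The later constructions in [3] and [4] also need compactness.

For non-compact $M$ the usual charts break down. The mapping $x\mapsto x-ux^2$ is not a diffeomorphism of $\mathbb R$, however small $u\ne0$ is. In the smooth theory one escapes by using vector fields with compact support [15], but a real analytic field of this kind vanishes. The accounts [18] and [6] describe the full diffeomorphism group of a non-compact manifold as having no natural Lie group structure. Indeed, incomplete vector fields rule out an exponential mapping, compare [20] and [14]. The closest positive results in print concern mappings from special domains, such as $\mathbb R$, into Lie groups, where the logarithmic derivative is a chart; see [19] and [2].

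In this article we answer the question for all non-compact manifolds of *finite type*, that is, interiors of compact connected manifolds. These include $\mathbb R^n$, vector bundles over compact connected manifolds, and non-compact connected Lie groups. We prove that $\operatorname{Diff}^\omega(M)$ is a real analytic Lie group whose Lie algebra consists of all real analytic vector fields, see 6.3 and 6.4. We also prove that $C^\omega(M,N)$ is a real analytic manifold for every finite dimensional $N$, see 6.1. Both structures are determined by their curves and satisfy the exponential law.

A chart has to convert an arbitrary vector field $W$, of arbitrary growth, into a diffeomorphism $f$. It must do so bijectively and real analytically, so cut-off functions are not available. We sweep out $M$ by the level sets of a Morse function and view $f$ as the motion of a hypersurface, with $W$ as an external force. A feedback term keeps the hypersurface embedded and drives it to infinity, whatever bounded force acts on it. The field $W$ is read on a clock which stalls as long as the hypersurface fails to advance. A motion that does not exhaust $M$ would therefore feel only a bounded force, and then it would exhaust $M$ after all. The feedback is first built with partitions of unity. It is so robust that Kurzweil's approximation theorem [12] can make it real analytic. The use of a gain which becomes infinite at the boundary of the admissible states is borrowed from funnel control [9].

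The resulting Lie groups are not regular in the sense of Milnor [17]. Non-regular Lie groups with complete model spaces were recently constructed by Han and Saluta [8]. Here the phenomenon occurs for a classical transformation group.

We use the calculus of [10] throughout. Section 1 recalls what is needed from it.

## 1. Curves of real analytic mappings

**1.1. Example.** The line shows the mechanism. Identify it with $I=(-1,1)$. For an increasing real analytic diffeomorphism $f$ of $I$ let $x_f$ be the zero of $x+f(x)$, and define $W$ on $(-2,2)$ by
$$W(x+f(x))=\log\frac{f'(x)(1-x^2)}{1-f(x)^2}.$$
*Then $f\mapsto(x_f,W)$ is a bijection onto $I\times C^\omega((-2,2),\mathbb R)$.*

*Proof.* The graph of $f$ is the integral curve through $(x_f,-x_f)$ of
$$\frac{dy}{1-y^2}=e^{W(x+y)}\frac{dx}{1-x^2}.$$
Now let $W$ be arbitrary. While $x+y$ stays in a compact subset of $(-2,2)$, the increments of $\operatorname{artanh}x$ and $\operatorname{artanh}y$ along such a curve are comparable. So the curve can approach the boundary of $I^2$ only where $x+y\to\pm2$. It is therefore the graph of a diffeomorphism. ∎

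**1.2. Review of the real analytic setting.** Finite dimensional manifolds are real analytic and second countable. Let $N$ be a closed submanifold of $\mathbb R^m$. We write $\pi$ for a real analytic tubular retraction onto $N$, and $\Pi_y$ for the orthogonal projection onto $T_yN$.

For an open set $O$ in the complexification of $M$ let $\mathcal H_b(O)$ be the Banach space of bounded holomorphic mappings $O\to\mathbb C^m$. By [10], 1.3, 3.4, 3.13 and 7.7, the curves $u\mapsto f_u$ in the convenient vector space $C^\omega(M,\mathbb R^m)$ are described as follows.

1. The curve is real analytic if and only if $(u,x)\mapsto f_u(x)$ is real analytic. Equivalently, near each compact $K\subseteq M$ and locally in $u$, it is a real analytic curve in some $\mathcal H_b(O)$ with $O\supseteq K$.
2. The curve is smooth if and only if for each $k$, near each compact $K$ and locally in $u$, it is a $C^k$-curve in some $\mathcal H_b(O)$ with $O\supseteq K$.

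A curve in $C^\omega(M,N)$ or in $\operatorname{Diff}^\omega(M)$ is called smooth or real analytic if it is so in $C^\omega(M,\mathbb R^m)$. This does not depend on the embedding. A subset is *$c^\infty$-open* if its inverse image under each smooth curve is open. A mapping is *real analytic* if it preserves smooth curves and real analytic curves. Manifolds are understood as in [10], 8.1.

**1.3. Mappings of finite range.** A mapping $\Theta$ from a subset of $C^\omega(M,\mathbb R^m)$ into $C^\omega(M,\mathbb R^m)$ has *finite range* if the following holds. For each $f$ in its domain and each compact $K'$ there is a compact $K$ such that, whenever $O\supseteq K$ and $f\in\mathcal H_b(O)$, the germ of $\Theta(\tilde f)$ along $K'$ is given, for $\tilde f$ near $f$ in $\mathcal H_b(O)$, by a holomorphic mapping from a neighborhood of $f$ into some $\mathcal H_b(O')$ with $O'\supseteq K'$.

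By 1.2, such a mapping preserves smooth curves and real analytic curves. Composition has the corresponding property in two variables: use $(g,f)\mapsto g\circ\pi\circ f$. Inversion on $\operatorname{Diff}^\omega(M)$ has finite range, by the holomorphic implicit function theorem applied to $\pi\circ\tilde f$ near $f^{-1}(K')$.

**1.4. Tools.** We use the following known results.

1. Every finite dimensional manifold has a closed real analytic embedding into some $\mathbb R^m$, and real analytic mappings are dense among smooth ones in the Whitney $C^k$-topologies [7]. For functions on $\mathbb R^m$ the approximating functions can be chosen entire [21], [5].
2. (Kurzweil [12].) Let $G$ be a continuous mapping from an open subset of a separable real Hilbert space into a Banach space, and let $\varepsilon>0$ be a continuous function. Then there is an analytic $F$ with $\|F-G\|<\varepsilon$. For mappings between Banach spaces, *analytic* means locally given by convergent power series.
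3. Let a differential equation in a Banach space depend analytically on time, state and a parameter from a Banach space. If a solution exists on a compact interval for one parameter, then solutions exist for all nearby complex parameters, and they are jointly holomorphic in time and parameter.

Metric spaces admit locally Lipschitz partitions of unity. So a locally bounded function has a continuous majorant, and a positive function with locally bounded reciprocal has a positive locally Lipschitz minorant. A continuous mapping into a Banach space can be approximated, within any continuous tolerance, by a continuous mapping into a given dense, continuously included Banach space. We refer to such arguments as *patching*.

## 2. Manifolds of finite type

From now on $M$ is a non-compact manifold of finite type, of dimension $n$.

**2.1. Lemma (Time function).** *There are a proper real analytic Morse function $T:M\to[0,\infty)$, a complete real analytic vector field $Z$, and a rational function $\psi$ with the following properties.*

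1. *$T$ has finitely many critical points, and their values lie in $[0,\frac12)$. It has exactly one local minimum $x_0$, and $T(x_0)=0$.*
2. *$dT(Z)=\psi\circ T$. Moreover $|\psi|\le\frac12$, $\psi(0)=0$, and $\psi>0$ on $[\frac12,\infty)$.*

*Proof.* A compact connected manifold with boundary has a Morse function which takes its maximum exactly on the boundary, is regular there, and has only one critical point of index $0$; see [16], 8.1. Make it proper on the interior, approximate it in the Whitney $C^2$-topology, and normalize. This gives $T$.

Let $t_1,\dots,t_k$ be the critical values, and put $\psi(t)=\varepsilon(1+t^2)^{-k}\prod_i(t-t_i)$ with small $\varepsilon>0$. At a critical point the partial derivatives of $T$ generate the maximal ideal. Hence $\psi\circ T$ is a section of the image of the sheaf homomorphism $dT$ from vector fields to functions. By Cartan's Theorem B ([1], with [7]) it is the image of a global field $Z$. This field is complete, since $T$ is proper and $\psi$ is bounded. ∎

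Let $\operatorname{Fl}_r$ be the flow of $Z$. It permutes the level sets of $T$. We put
$$K_t=\{T\le t\},\qquad S=\{T=1\},\qquad \ell(t)=\int_1^t\frac1\psi,\qquad \iota_t=\operatorname{Fl}_{\ell(t)}|S .$$
The sets $K_t$ are connected. For $t\ge\frac12$ the mapping $\iota_t$ identifies $S$ with $\{T=t\}$, and $\partial_t\iota_t=Z/\psi(t)$.

We shall need to evaluate mappings on level sets in a way that remains analytic across the critical values.

**2.2. Lemma (Curves through the minimum).** *There are a finite disjoint union $D$ of closed $(n-1)$-disks $D_j$ and a real analytic mapping $\gamma:D\times\mathbb R\to M$ with $T(\gamma(\zeta,r))=r^2$, such that:*

1. *For $t\ge1$ the mappings $\gamma_t^\pm=\iota_t^{-1}\circ\gamma(\cdot,\pm\sqrt t)$ embed each $D_j$ into $S$.*
2. *There is a smooth partition of unity on $S$ whose $j$-th member is supported in $\gamma_t^+(\operatorname{int}D_j)$ for all $t\ge1$.*

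*Proof.* For $n=1$ we have $T=y^2$ in a global coordinate, and we take $\gamma=\pm r$.

Let $n\ge2$, and choose real analytic coordinates near $x_0$ with $T=|y|^2$. Consider the set of $(x,r)$ with $T(x)=r^2$ and $dT(x)\neq0$. Add a sphere over $r=0$ by means of the coordinates $(e,r)\mapsto(re,r)$, $e\in S^{n-1}$. This gives a real analytic manifold $\hat M$ with a submersion $r:\hat M\to\mathbb R$ and a real analytic projection to $M$.

For each $\theta\in S$ the submersion has a smooth section through $(\theta,1)$ which follows flow lines of $Z$ for $|r|\ge1$. Indeed, a dense set of points of $\{T=\frac12\}$ descends to $x_0$ along the gradient flow, since the other critical points have positive index. Descend from $\theta$ to such a point, follow its trajectory down to a small sphere $|y|=\varepsilon$, and continue along a ray to $x_0$. For negative $r$ leave along the opposite ray, rejoin the first path on the sphere $|y|=\varepsilon$, and ascend along it. Finally round the corners.

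Choose a lift of $\partial_r$ to $\hat M$ which is tangent to this section and proportional to $Z$ for $|r|\ge1$. Its flow transports a small open disk $D'$ around $\theta$ through all values of $r$. Finitely many smaller closed disks cover $S$ by their interiors. This proves the lemma with a smooth $\gamma$.

Now approximate each mapping $D'\times\mathbb R\to\hat M$ by a real analytic $\hat\gamma$ in the Whitney $C^1$-topology. Then $(\zeta,r)\mapsto(\zeta,r(\hat\gamma(\zeta,r)))$ is a real analytic diffeomorphism close to the identity. Composing $\hat\gamma$ with its inverse restores $T\circ\gamma=r^2$. Properties (1) and (2) survive a sufficiently fine approximation. ∎

**2.3. Readings.** Fix $s=n+1$. The Sobolev spaces $H^{s-1}$ and $H^s$ on $S$ are algebras, contained in $C^0$ and $C^1$ respectively. Left composition with a smooth mapping is smooth on them. Norms of functions on $S$ are $H^s$-norms unless indicated otherwise.

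For $k\in\{s-1,s\}$ let $\mathcal R^k=H^k(D,\mathbb R^m)^2$. The *reading* at time $t=r^2$ of an $\mathbb R^m$-valued mapping $f$ is
$$\rho_tf=\Big(f\circ\gamma(\cdot,r)+f\circ\gamma(\cdot,-r),\ \ r\big(f\circ\gamma(\cdot,r)-f\circ\gamma(\cdot,-r)\big)\Big).$$
It depends only on the restriction of $f$ to $\{T=t\}$. For $t\ge1$ we also regard $\rho_t$, via $\iota_t$, as an operator on $H^k(S,\mathbb R^m)$. It has three properties.

1. Let $f$ be holomorphic in $x$ and in a Banach parameter $z$, near $\{T=t_0\}\times\{z_0\}$. Then $\rho_tf$ is holomorphic in $(t,z)$ near $(t_0,z_0)$. This includes $t_0=0$, because the formula is even in $r$.
2. The mapping $(t,c)\mapsto\rho_tc$ is continuous from $[1,\infty)\times H^k$ to $\mathcal R^k$. If $c(t)$ is a $C^1$-curve in $H^s$, then $\rho_tc(t)$ is a $C^1$-curve in $\mathcal R^{s-1}$. Its derivative is bounded by $\|c\|+\|c'\|$ times a continuous function of $t$.
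3. For $t\ge1$ there is a linear left inverse $L_t:\mathcal R^k\to H^k(S,\mathbb R^m)$ of $\rho_t$ such that $(t,y)\mapsto L_ty$ is continuous. To obtain it, recover $c\circ\gamma_t^+$ from the two components, and glue with the partition of unity in 2.2.

For $f:M\to N$ and $t\ge1$ we shall always write
$$c(t)=f\circ\iota_t,\qquad v(t)=c'(t).$$
Then $\rho_tf=\rho_tc$ and $\rho_t(df\cdot Z)=\psi(t)\rho_tv$.

We write $[x]_0^1=\min(1,\max(0,x))$ and $\chi(t)=[t-2]_0^1$.

**2.4. Lemma (Analytic feedback).** *Let $k\in\{s-1,s\}$. Let $\mathcal P$ be a separable Hilbert space, and let $B_0\subseteq B$ be a dense continuous inclusion of Banach spaces. Let*
$$\Omega\subseteq(1,\infty)\times H^k(S,N)\times H^k(S,\mathbb R^m)\times\mathcal P$$
*be open, let $G:\Omega\to B$ and $\varepsilon:\Omega\to(0,\infty)$ be continuous, and let $\varepsilon_0>0$. Then there is an analytic mapping $F:\mathcal O\to B_0$ on an open set $\mathcal O\subseteq\mathbb R\times\mathcal R^k\times\mathcal R^k\times\mathcal P$ such that:*

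1. *$\mathcal O$ contains all points with $t<2$, and $\|F\|_{B_0}<\varepsilon_0$ for $t\le2$.*
2. *For $t\ge2$ the point $(t,\rho_tc,\psi(t)\rho_tv,p)$ lies in $\mathcal O$ if and only if $(t,c,v,p)\in\Omega$. At such a point $\|F-\chi(t)G(t,c,v,p)\|_B<\varepsilon(t,c,v,p)$.*

*The same holds with the variable $v$ and the second factor $\mathcal R^k$ omitted.*

*Proof.* Let $\tilde\Omega$ be the open set of all $(t,y,z,p)$ with $t>1$ for which $(t,\pi\circ L_ty,L_tz/\psi(t),p)$ is defined and lies in $\Omega$. Pull $G$ and $\varepsilon$ back to $\tilde\Omega$, and put $\mathcal O=\tilde\Omega\cup\{t<2\}$. By patching there is a continuous $G_0:\tilde\Omega\to B_0$ with $\|G_0-G\|_B<\varepsilon/2$. The mapping $\chi G_0$, extended by zero, is continuous on $\mathcal O$. Approximate it in $B_0$ by 1.4.2, with a sufficiently small tolerance. ∎

We say that $F$ *realizes* $G$ with tolerances $\varepsilon$ and $\varepsilon_0$.

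**2.5. Sections.** Fix $f_0\in C^\omega(M,N)$. The bundle $\mathcal E=f_0^*TN\subseteq M\times\mathbb R^m$ carries the induced metric and metric connection. For a section $W$ let $(\operatorname{Fl}_r^*W)(x)$ be the parallel transport of $W(\operatorname{Fl}_rx)$ back to $x$ along the flow line. Parallel transport also identifies $\mathcal E|\{T=t\}$ isometrically with $E=\mathcal E|S$. Put $H=H^s(S,E)$.

**Lemma.** *There are a Hilbert space $H^\omega$, densely and continuously included in $H$, and a linear mapping $J:H^\omega\to C^\omega(\mathcal E)$, such that:*

1. *$(a,x)\mapsto(Ja)(x)$ extends holomorphically to a neighborhood of $H^\omega\times M$.*
2. *For $t\ge1$ the restriction of $Ja$ to $\{T=t\}$ is $R_ta$. Here $t\mapsto R_t-\operatorname{id}$ is a $C^2$-curve of bounded operators $L^2(S,E)\to H$, and $R_t$ is invertible on $H$ and on $C^0(S,E)$.*

*Proof.* Let $(e_j)_{j\ge1}$ be an $L^2$-orthonormal basis of eigensections of a Laplacian on $E$. Its span is dense in $H$. Extend $e_j$ to a smooth section of $\mathcal E$ which is parallel along $Z$ on $\{T\ge1\}$.

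Embed $M$ as a closed submanifold of a euclidean space. By 1.4.1 there are entire $\mathbb R^m$-valued mappings $w_j$ on that space such that the restrictions $\varphi_j(t)\in H$ of $\varphi_j=\Pi_{f_0}w_j$ to the level sets satisfy
$$\|\partial_t^i(\varphi_j(t)-e_j)\|\le\varepsilon2^{-j}\qquad(t\ge1,\ i\le2).$$
For $a=\sum a_je_j$ put $R_ta=a+\sum a_j(\varphi_j(t)-e_j)$. It is invertible on $H$ and on $C^0$ if $\varepsilon$ is small. Let $H^\omega$ have the norm $(\sum p_j^2a_j^2)^{1/2}$, where
$$p_j=2^j\Big(1+\|e_j\|+\sup_{|z|\le j}|w_j(z)|\Big),$$
and let $Ja=\sum a_j\varphi_j$. The series $\sum a_jw_j$ converges locally uniformly on the complexified space, uniformly for bounded $a$. This gives (1). ∎

## 3. Moving hypersurfaces

In this section $N=M$.

**3.1. The space of hypersurfaces.** Let $X$ be the set of all $c\in H^s(S,M)$ which are restrictions of $C^1$-diffeomorphisms $g$ of $M$. An embedding which is $C^1$-close to $c$ differs from it by a $C^1$-diffeomorphism close to the identity. So $X$ is open in the Hilbert manifold $H^s(S,M)$, and the latter is closed in $H^s(S,\mathbb R^m)$.

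The set $\Delta(c)=g(K_1)$ depends only on $c$. Its complement is the union of those components of $M\setminus c(S)$ which are not relatively compact. Let $\nu_c$ be the exterior unit normal of $\Delta(c)$, and put
$$n_c(v)=\min_{\theta\in S}\langle\nu_c(\theta),v(\theta)\rangle,\qquad v\in H^s(S,\mathbb R^m).$$
This function is concave in $v$ and locally Lipschitz in $(c,v)$. We call $v$ *outward* if $n_c(v)>0$. For fields tangent to $M$ this property is invariant under diffeomorphisms. If $f$ is a diffeomorphism, then $c(t)\in X$ and $v(t)$ is outward for all $t\ge1$.

**3.2. Lemma.** *Let $t\ge1$, and let $f$ be a local diffeomorphism from a neighborhood of $K_t$ to $M$, with $c(t)\in X$ and $v(t)$ outward. Then $f$ maps $K_t$ bijectively onto $\Delta(c(t))$.*

*Proof.* Count the inverse images of a point in $K_t$. This number is locally constant off the hypersurface $c(t)(S)$. It increases by one when the point crosses the hypersurface inwards. It is zero outside $\Delta(c(t))$, because no component there is relatively compact. So it is one in the interior. A point of the hypersurface has no inverse image in the interior of $K_t$, since $f$ is open. ∎

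The next result is a rule for moving every hypersurface out to infinity. The rule keeps a record $\lambda\in\ell^2$ of what it has done, and it tolerates errors.

**3.3. Theorem (Exhausting feedback).** *There are locally Lipschitz mappings $v_*$, $q$, $\eta$ on $(1,\infty)\times X\times\ell^2$ as follows. The value $v_*(t,c,\lambda)\in T_cX$ is outward. The value $q(t,c,\lambda)\in\ell^2$ has norm at most $2$ and vanishes for $t\le3$. The function $\eta$ satisfies $0<\eta\le e^{-t}/8$. For every $C^1$-curve $(c,\lambda)$ in $X\times\ell^2$ on $[3,t_\infty)$ with*
$$\|\lambda(3)\|\le\tfrac18,\qquad\|c'-v_*\|\le B\eta,\qquad\|\lambda'-q\|\le\eta$$
*for some constant $B$, we have:*

1. *If $t_\infty<\infty$, then $(c,\lambda)$ converges in $X\times\ell^2$ as $t\to t_\infty$.*
2. *If $t_\infty=\infty$, then $\Delta(c(i+1))\supseteq K_i$ for infinitely many integers $i$.*

*Proof.* **Step 1. A sequence of vector fields.** For a smooth diffeomorphism $g$ of $M$ let $U(g)$ be the set of all $c\in X$ such that $g_*Z$ is outward along $c$ and
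$$g(K_{1/2})\subseteq\operatorname{int}\Delta(c),\qquad\Delta(c)\subseteq g(\operatorname{int}K_2).$$
These sets are open. They cover $X$, since $C^1$-diffeomorphisms can be approximated by smooth ones.

As $X$ is separable and metric, there are diffeomorphisms $g_i$ and Lipschitz functions $\alpha_i:X\to[0,1]$, for $i\ge3$, with two properties. First, $\alpha_i$ vanishes outside $U(g_i)$. Second, each point of $X$ has a neighborhood on which $\alpha_i=1$ for infinitely many $i$. To get this, take a countable cover by small balls and repeat each ball infinitely often.

We define smooth vector fields $Y_i$ with compact support by induction. Let $B_i$ be the union of $K_i$ and the supports of the earlier fields. Choose $t_i\ge2$ with $g_i(K_{t_i})\supseteq B_i$. Let $Y_i$ be equal to $(\ell(t_i)-\ell(\frac12))\,(g_i)_*Z$ on $g_i(K_{t_i})$. Its time one map carries $g_i(K_{1/2})$ onto $g_i(K_{t_i})$. So for $c\in U(g_i)$ we have
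$$Y_i\text{ is outward along }c,\qquad\operatorname{Fl}_1^{Y_i}(\Delta(c))\supseteq B_i.\tag{a}$$

**Step 2. The rule.** Let $\xi$ be a smooth nondecreasing function with $\xi=0$ on $(-\infty,\frac14]$ and $\xi=1$ on $[\frac34,\infty)$. Let $\kappa$ be a smooth function with values in $[0,2]$, support in $(0,1)$, and integral $1$. Index the coordinates of $\ell^2$ by $i\ge3$, and put
$$\Phi^i_\lambda=\operatorname{Fl}^{Y_3}_{\xi(\lambda_3)}\circ\dots\circ\operatorname{Fl}^{Y_i}_{\xi(\lambda_i)},\qquad\Gamma_i(c,\lambda)=(\Phi^i_\lambda)^{-1}\circ c,$$
with $\Phi^2_\lambda=\operatorname{id}$. For $t\in[i,i+1]$ write $\hat c=\Gamma_i(c,\lambda)$. Let $q$ have the single nonzero coordinate
$$q_i=\kappa(t-i)\,\alpha_i(\hat c),$$
and let
$$v_0=\xi'(\lambda_i)\,q_i\cdot\big((\Phi^{i-1}_\lambda)_*Y_i\big)\circ c .$$
For $t\le3$ let $q$ and $v_0$ be zero. Both vanish near integer times, so they are locally Lipschitz.

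The field $v_0$ is the derivative of $\lambda\mapsto\Phi_\lambda^i\circ\hat c$ in the direction $q$. Hence
$$d\Gamma_i(v_0,q)=0.\tag{b}$$
If $q_i\ne0$, then $\hat c\in U(g_i)$. By (a) and the invariance of $Y_i$ under its own flow, $v_0$ is therefore always a nonnegative multiple of an outward field.

Let $d_X(c)$ be the minimum of $1$ and the distance from $c$ to $H^s(S,M)\setminus X$. By patching choose $\eta$ with $0<\eta\le e^{-t}/8$ and
$$\|d\Gamma_i(c,\lambda)\|\,\eta\le e^{-t}d_X(\hat c)\qquad\text{for }t\in[i,i+1],$$
where $T_cX\times\ell^2$ carries the sum norm. Patching the fields $(g_i)_*Z$ gives a locally Lipschitz outward field $v_1(c)\in T_cX$ of norm at most $1$. We put $v_*=v_0+\eta v_1$.

**Step 3. The conclusions.** Along the given curve, $\lambda(t)$ differs from $\int_3^tq$ by less than $\frac14$. So $\xi(\lambda_{i+1})=0$ at time $i+1$, and $\hat c(t)$ is continuous at integer times. By (b),
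$$\|\hat c'\|\le(B+2)\,e^{-t}\,d_X(\hat c).$$
Since $d_X$ is $1$-Lipschitz, $\log d_X(\hat c)$ stays bounded. So $\hat c$ has a limit in $X$ as $t\to t_\infty$. If $t_\infty$ is finite, then $\lambda$ converges too, and hence so does $c=\Phi^i_\lambda\circ\hat c$. This proves (1).

Let $t_\infty=\infty$. As $\hat c$ converges, there are infinitely many $i$ with $\alpha_i(\hat c(t))=1$ for all $t\in[i,i+1]$. For these we have $\lambda_i(i+1)>\frac34$. The diffeomorphism $\Phi^{i-1}_\lambda$ is supported in $B_i$, so (a) gives
$$\Delta(c(i+1))=\Phi^{i-1}_\lambda\operatorname{Fl}^{Y_i}_1\Delta(\hat c(i+1))\supseteq\Phi^{i-1}_\lambda(B_i)=B_i\supseteq K_i.\qquad∎$$

## 4. The feedback laws

**4.1. The chart equations.** We treat two cases together.

(I) $\mathcal G=C^\omega(M,N)$, and $f_0\in\mathcal G$ is arbitrary. Here we put $X=H^s(S,N)$, $n_c\equiv1$, $v_*=0$, $q=0$ and $\eta=e^{-t}/8$. Then 3.3.1 holds trivially, since $X$ is complete.

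(II) $N=M$, $\mathcal G=\operatorname{Diff}^\omega(M)$ and $f_0=\operatorname{id}$. Here $X$, $n_c$, $v_*$, $q$, $\eta$ are as in section 3.

The chart will relate $f\in\mathcal G$ to a section $W\in C^\omega(\mathcal E)$ through an auxiliary curve
$$h=(a,a_1,b,\sigma,\lambda):[0,\infty)\to H^\omega\times H^\omega\times(H^\omega)^m\times\mathbb R\times\ell^2 .$$
For $b=(b_1,\dots,b_m)$ define the linear mapping $P_b(x):\mathbb R^m\to\mathcal E_x$ by
$$P_b(x)y=\Pi_{f_0(x)}y+\sum_ky_k\,(Jb_k)(x).$$
The relation between $f$ and $W$ is
$$P_{b(t)}(x)f(x)=(\operatorname{Fl}^*_{\sigma(t)}W)(x)+(Ja(t))(x),\qquad t=T(x).\tag{E}$$
The curve $h$ is determined by $h(0)=0$ and
$$\begin{gathered}b'=F_b(t,\rho_tf,b),\qquad\sigma'=F_\sigma(t,\rho_tf,\sigma),\qquad\lambda'=F_\lambda(t,\rho_tf,\lambda),\\ a'=a_1,\qquad a_1'=F_a\big(t,\rho_tf,\rho_t(df\cdot Z),b,\sigma,\lambda\big).\end{gathered}\tag{H}$$
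The variable $b$ keeps (E) solvable for $f(x)$, the variable $\sigma$ sets the clock, and $a$ steers $f$. It is understood that along a solution of (H) all arguments lie in the domains of the mappings $F$.

In case (I) we put $F_\sigma=0$ and $F_\lambda=0$. In case (II), $F_\lambda$ realizes $q$ on $(1,\infty)\times X\times\ell^2$, with $k=s$ and tolerances $\eta$ and $\frac1{20}$. Thus in both cases $\|\lambda(3)\|\le\frac18$, and $\|\lambda'-q\|\le\eta$ for $t\ge3$. The remaining mappings $F$ are chosen in 4.2, 4.3 and 4.5.

For $t\ge1$ equation (E) takes the form
$$P(t,b)\,c=w(\tau)+R_ta,\qquad\tau=\ell(t)+\sigma,\qquad w(r)=(\operatorname{Fl}_r^*W)|S.\tag{E$'$}$$
Here $w$ is a smooth curve in $H$, and
$$P(t,b)=P(t,0)+R_tb\in H^s(S,\operatorname{Hom}(\mathbb R^m,E)).$$

**4.2. The frame.** Let $c:S\to N$ and $P:S\to\operatorname{Hom}(\mathbb R^m,E)$ be continuous. Let $\delta(c,P)$ be the largest distance from $1$ of a singular value of $P(\theta)|T_{c(\theta)}N$, over all $\theta\in S$. This function is $1$-Lipschitz in $P$ for the $C^0$-norm. It is Lipschitz in $c$ for the $C^0$-norm as long as $c$ and $P$ stay bounded.

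If $\delta<1$, put $A=P\Pi_c$ and $\hat P=(AA^*)^{-1/2}A$. Then $\hat P$ depends continuously on $(c,P)$ and has pointwise norm $1$. The polar decomposition shows that
$$\delta\big(c,(1-u)P+u\hat P\big)=(1-u)\,\delta(c,P)\qquad(0\le u\le1).$$
By patching there is $\beta(t,c,P)\in H^m$, continuous for the $C^0$-norms of $c$ and $P$, with $\|P(t,\beta)-\hat P\|_{C^0}<\frac14$. From now on $P=P(t,b)$ and $\delta=\delta(c,P(t,b))$.

Let $F_b$, with values in $(H^\omega)^m$, realize
$$G_b=\frac{\beta-b}{1-\delta}\in H^m$$
on the set $\{\delta<1\}$, with $k=s-1$, $\mathcal P=H^m$, and tolerances $1$ and $\varepsilon_0$. We take $\varepsilon_0$ so small that $\|b\|_{(H^\omega)^m}\le2\varepsilon_0$ implies $|P_b(x)-\Pi_{f_0(x)}|<\frac12$ on $K_2$.

**Lemma.** *Let $2<t_1<t_\infty<\infty$, and let $c:[t_1,t_\infty]\to H^s(S,N)$ be Lipschitz. Let $b$ solve $b'=F_b(t,\rho_tc,b)$ on $[t_1,t_\infty)$. Then $b$ converges in $(H^\omega)^m$ as $t\to t_\infty$, and $\delta<1$ at the limit.*

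*Proof.* Put $g=\chi/(1-\delta)$. By 2.5.2,
$$P'=g\,\big(P(t,\beta)-P\big)+e,\qquad\|e\|_{C^0}\le L(1+\|P\|_{C^0})$$
for some constant $L$. Since $\|P(t,\beta)\|_{C^0}\le\frac54$, the norm $\|P\|_{C^0}$ stays bounded. The properties of $\delta$ then give, for the upper right derivative,
$$D^+\delta\le g\,(\tfrac14-\delta)+L_1$$
with a constant $L_1$. The right side tends to $-\infty$ as $\delta\to1$, because $\chi\ge\chi(t_1)>0$. So $\sup\delta<1$, and $g$ is bounded.

Thus $P'$ is bounded in $C^0$, and $P$ converges in $C^0$ to a limit with $\delta<1$. Therefore $\beta$ converges in $H^m$. As $b'-g(\beta-b)$ is bounded, $b$ converges in $H^m$. Now the argument of $F_b$ converges to a point of its domain. So $b'$ converges in $(H^\omega)^m$, and hence so does $b$. ∎

**4.3. The clock.** In case (II) let $F_\sigma$ realize $G_\sigma=g-1/\psi(t)$, where
$$g=e^{-t}+\Big[\min_{\theta\in S}|c(\theta)|-\ell(t)-\sigma\Big]_0^1,$$
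with $k=s-1$ and tolerances $e^{-t}/2$ and $1$.

**Lemma.** *Along every solution of (H) we have:*

1. *$1+\psi\sigma'>0$ for all $t$, and $0<\tau'<3$ for $t\ge3$.*
2. *Suppose that the solution exists for all $t$. If $\min|c(t)|\to\infty$, then $\tau\to\infty$. If $\min|c(t)|$ is bounded, then $\tau$ is bounded on $[3,\infty)$.*

*Proof.* For $t\le2$ we have $|\psi\sigma'|<\frac12$. For $t\ge2$ we have $\psi g\le1$, so
$$1+\psi\sigma'\ge(1-\chi)+\chi\psi g-\tfrac12\psi e^{-t}\ge\psi\,(g-\tfrac12e^{-t})>0 .$$
For $t\ge3$ we have $|\tau'-g|<e^{-t}/2$. This proves (1).

If $\min|c|\to\infty$ and $\tau$ were bounded, then eventually $\tau'\ge1$, which is absurd. If $\min|c|\le r$, then $\tau'\le\frac32e^{-t}$ whenever $\tau\ge r$. So $\tau$ is bounded. ∎

**4.4. Lemma (Acceleration).** *Let $\mathcal Z$ be the set of all $(t,c,b,\sigma)$ in $(1,\infty)\times H^s(S,N)\times H^m\times\mathbb R$ with $\delta<1$. On $\mathcal Z$ let $Q$ be the pointwise inverse of $P|T_cN$. There is a continuous function $\mu$ on $\mathcal Z$, with $\|QR_t\|\le\mu$, which has the following property.*

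*Suppose that (E) and the equations for $b$ and $\sigma$ in (H) hold on an interval in $[3,\infty)$ on which $\tau$ is bounded. Then on this interval*
$$\|v'-QR_ta''\|\le C\mu\,(1+\|v\|^2),$$
*where the constant $C$ depends only on $W$ and on the bound for $|\tau|$.*

*Proof.* Write $A\lesssim B$ if the norm of $A$ is at most $B$ times a continuous function on $\mathcal Z$ which does not depend on $W$. Clearly $b',\sigma'\lesssim1$. The mappings $F_b$ and $F_\sigma$ use the reading only in $\mathcal R^{s-1}$. So the chain rule and 2.3.2 give $b'',\sigma''\lesssim1+\|v\|$. It follows that $P,P'\lesssim1$ and $P''\lesssim1+\|v\|$.

Let $C\ge1$ bound $w$ and its first two derivatives on the range of $\tau$. Then $w\circ\tau$ and $(w\circ\tau)'$ are $\lesssim C$, and $(w\circ\tau)''\lesssim C(1+\|v\|)$. Solving (E′) for $a$ gives $a\lesssim C$ and $a'\lesssim C(1+\|v\|)$. Differentiating (E′) twice therefore yields
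$$Pv'-R_ta''\lesssim C(1+\|v\|).$$
From $v=\Pi_cv$ we get $v'-\Pi_cv'=(d\Pi_c\cdot v)v\lesssim\|v\|^2$. Since $QP\Pi_c=\Pi_c$, we also have $v'-QPv'\lesssim\|v\|^2$. Apply $Q$ to the displayed estimate and add. ∎

**4.5. The steering term.** For $t>1$, $c\in X$, $\lambda\in\ell^2$ and $v\in H^s(S,\mathbb R^m)$ with $n_c(v)>0$ put
$$V(t,c,v,\lambda)=\frac{\|v-v_*\|}{\eta}+\frac{n_c(v_*)}{n_c(v)} .$$
This function is locally Lipschitz. It is convex in $v$ and equals $1$ at $v=v_*$. Choose a positive continuous function $L$ such that, near each point, $V$ is Lipschitz with the value of $L$ at that point as constant. Put
$$\Lambda=L\cdot\big(4+\|v\|+\mu\,(1+\|v\|^2)\big).$$
Let $F_a$, with values in $H^\omega$, realize
$$G_a=\Lambda\,R_t^{-1}P\,(v_*-v)\in H$$
on the set where $c\in X$, $n_c(v)>0$ and $\delta<1$. We take $k=s$, $\mathcal P=H^m\times\mathbb R\times\ell^2$, and both tolerances equal to $1$.

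**Lemma.** *Suppose that (E) and (H) hold on $[3,t_\infty)$, where $t_\infty\le\infty$, and that $\tau$ is bounded there. Then for some constant $C\ge1$*
$$v'=\Lambda\,(v_*-v)+d,\qquad\|d\|\le C\mu\,(1+\|v\|^2),$$
*and $V$ is bounded on $[3,t_\infty)$.*

*Proof.* The field $v_*-v$ is tangent to $N$, so $QR_tG_a=\Lambda(v_*-v)$. Hence the first assertion follows from 4.4 and $\|a''-G_a\|<1$.

For small $u>0$ compare the state at time $t+u$ with the point
$$\big(t,\ c,\ v+u\Lambda(v_*-v),\ \lambda\big).$$
By convexity, $V$ is at most $(1-u\Lambda)V(t)+u\Lambda$ at this point. Since $\|\lambda'\|\le3$, the distance between the two points is at most $u(4+\|v\|+\|d\|)+o(u)$. Therefore
$$D^+V\le\Lambda(1-V)+L\,(4+\|v\|+\|d\|)\le\Lambda\,(1+C-V).$$
Thus $V\le\max(V(3),1+C)$. ∎

## 5. Construction of charts

**5.1. Definition.** Fix an open neighborhood $N_0$ of $f_0(x_0)$ in $N$ on which $\Pi_{f_0(x_0)}$ is injective. Let $f$ be a real analytic mapping from a neighborhood of $K_{t_1}$ to $N$. We call $f$ *admissible up to $t_1$* if (H) has a solution on $[0,t_1]$ and the following hold.

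1. $f(x_0)\in N_0$.
2. $P_{b(T(x))}(x)$ is injective on $T_{f(x)}N$ for all $x\in K_{t_1}$.
3. In case (II), $f$ is a local diffeomorphism near $K_{t_1}$.

On the levels $t\ge2$, conditions (2) and (3) follow from (H). Indeed, by 2.4.2 the domain of $F_a$ forces $\delta<1$, $c\in X$ and $n_c(v)>0$.

If in addition (E) holds near $K_{t_1}$, we call $f$ a *solution for $W$ up to $t_1$*.

**5.2. Lemma (Local theory).**

1. *Let $f$ be admissible up to $t_1$, and let $f\in\mathcal H_b(O)$ with $O\supseteq K_{t_1}$. For all $\tilde f$ near $f$ in $\mathcal H_b(O)$, equation (H) has a solution near $[0,t_1]$ which is holomorphic in $(t,\tilde f)$. If $\tilde f$ is real with values in $N$, it is admissible up to $t_1$.*
2. *A solution $f$ for $W$ up to $t_1$ is unique as a germ along $K_{t_1}$. Put $K=\{\operatorname{Fl}_{\sigma(T(x))}x:x\in K_{t_1}\}$, and let $W\in\mathcal H_b(O)$ with $O\supseteq K$. Then every section $\tilde W$ near $W$ in $\mathcal H_b(O)$ has a solution up to $t_1$. It is given by a mapping which is holomorphic in $(x,\tilde W)$ near $K_{t_1}\times\{W\}$.*

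*Proof.* (1) By 2.3.1 the right side of (H) is analytic in $(t,h,\tilde f)$. So 1.4.3 applies. The conditions in 5.1 are open.

(2) Regard $h$ in (E) as an independent variable. Replace $\tilde W$ by $\Pi_{f_0}\tilde W$, so that it may range over all of $\mathcal H_b(O)$. By 5.1.2 and the implicit function theorem, (E) can be solved for $f(x)$. We obtain a holomorphic mapping $\Xi(x,h,\tilde W)$, defined near the compact set
$$\{(x,h(T(x)),W):x\in K_{t_1}\},$$
which gives the only solution close to $f(x)$. Among the components of $h$ it involves only $a$, $b$ and $\sigma$. The derivative of $x\mapsto\Xi(x,h(T(x)),\tilde W)$ along $Z$ is
$$\partial_x\Xi\cdot Z+\psi(T)\,\big(\partial_a\Xi\cdot a_1+\partial_b\Xi\cdot b'+\partial_\sigma\Xi\cdot\sigma'\big).$$

Insert $\Xi$ for $f$ in all four mappings $F$. Then insert the displayed expression, with $b'=F_b$ and $\sigma'=F_\sigma$, for $df\cdot Z$ in $F_a$. By 2.3.1 this turns (H) into an explicit analytic differential equation for $h$ alone, with parameter $\tilde W$. We call it the *closed equation*. Its solutions near $h$ correspond to the solutions of (E) and (H) near $f$. Now 1.4.3 gives existence and holomorphic dependence.

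At $x_0$ equation (E) reads $\Pi_{f_0(x_0)}f(x_0)=W(x_0)$. By 5.1.1 this determines $f(x_0)$. So two solutions for $W$ obey the same closed equation for small $t$, and they agree near $x_0$. Since $K_{t_1}$ is connected, they agree near $K_{t_1}$. ∎

**5.3. Lemma (From mappings to sections).** *The mapping $f_0$ is admissible up to $3$. If $f\in\mathcal G$ is admissible up to $3$, then it is admissible up to every $t_1$, and there is exactly one $W\in C^\omega(\mathcal E)$ which satisfies (E).*

*Proof.* Let $f\in\mathcal G$, and suppose that (H) has a solution on $[0,t_\infty)$ with $2<t_\infty<\infty$. The curves $c$ and $v$ are smooth on all of $[1,\infty)$, with $c\in X$ and $n_c(v)>0$. By 4.2, $b$ converges as $t\to t_\infty$, with $\delta<1$ at the limit. The derivatives of $\sigma$ and $\lambda$ are bounded, so these converge too. Thus the argument of $F_a$ converges to a point of its domain. So $h$ converges, and the solution continues beyond $t_\infty$. Hence a solution of (H) which exists beyond time $2$ exists for all time.

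For $f=f_0$ the solution exists on $[0,2)$ and converges as $t\to2$, by 2.4.1. The choice of $\varepsilon_0$ in 4.2 gives 5.1.2 on $K_2$, and $\delta\le\frac12$ at time $2$. So the solution continues beyond $2$, and $f_0$ is admissible.

Now (E) prescribes the value of $W$ at the point
$$\Sigma(x)=\operatorname{Fl}_{\sigma(T(x))}(x)$$
as a real analytic function of $x$. It remains to see that $\Sigma$ is a diffeomorphism of $M$. In case (I) it is the identity. In case (II) its differential is
$$d\operatorname{Fl}_\sigma\circ(\operatorname{id}+\sigma'\,Z\otimes dT),$$
which is invertible since $1+\psi\sigma'>0$. Moreover $\Sigma$ maps each level set of $T$ bijectively onto a level set. The induced mapping of $[0,\infty)$ fixes $0$ and is strictly increasing, again because $1+\psi\sigma'>0$. Since $f$ is proper, $\min|c(t)|\to\infty$. So $\tau\to\infty$ by 4.3.2, and the induced mapping is onto. ∎

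**5.4. Lemma (From sections to mappings).** *If $W\in C^\omega(\mathcal E)$ has a solution up to $3$, then it has a solution $f$ on all of $M$, and $f\in\mathcal G$.*

*Proof.* Let $t_\infty>3$ be the supremum of the times up to which a solution exists. By uniqueness these solutions fit together.

**Claim.** $t_\infty=\infty$.

Suppose that $t_\infty$ is finite. Then $\tau$ is bounded on $[3,t_\infty)$. By 4.5 there is a constant $B$ with
$$\|v-v_*\|\le B\eta,\qquad n_c(v)\ge n_c(v_*)/B .$$
By 3.3.1, $(c,\lambda)$ converges in $X\times\ell^2$. Hence $v_*$ has an outward limit $v_*^\infty$, the velocity $v$ is bounded, and $c$ is Lipschitz. By 4.2, $b$ converges, with $\delta<1$ at the limit. Also $\sigma$ converges. So $\mu$ is bounded along the curve, and therefore so is the term $d$ in 4.5.

Next we show that $v$ converges. For $t_1\le t<t_\infty$, variation of constants gives
$$\Big\|v(t)-v_*^\infty-e^{-\int_{t_1}^t\Lambda}\big(v(t_1)-v_*^\infty\big)\Big\|\le\sup_{[t_1,t_\infty)}\|v_*-v_*^\infty\|+(t_\infty-t_1)\sup\|d\| .$$
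The exponential factor has a limit as $t\to t_\infty$. The right side is arbitrarily small for $t_1$ near $t_\infty$. So $v$ satisfies the Cauchy criterion. Its limit has $n_c(v)>0$ by the second inequality above.

Thus the arguments of all mappings $F$ converge to points of their domains. Consequently $h$ converges to some $h_\infty$ in the Banach space of 4.1. The limit of $c$ solves (E) on the level $t_\infty$, and $\delta<1$ there. So the mapping $\Xi$ in the proof of 5.2 is defined near $\{T=t_\infty\}\times\{h_\infty\}\times\{W\}$, and it represents $f$ on the levels just below $t_\infty$. The readings which enter the closed equation at $(t_\infty,h_\infty)$ are the limits found above. So that equation is defined and analytic near this point. It continues $h$ beyond $t_\infty$, and $\Xi$ then continues $f$. This contradiction proves the claim.

In case (I) we are done. In case (II), $f$ is a local diffeomorphism, and by 3.2 it maps $K_t$ bijectively onto $\Delta(c(t))$ for every $t\ge3$. So $f$ is injective.

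**Claim.** $f$ is surjective.

Suppose that $y\notin f(M)$. A fixed path from $f(x_0)$ to $y$ meets the boundary $c(t)(S)$ of $\Delta(c(t))$ for every $t\ge3$. So $\min|c(t)|$ is bounded. By 4.3.2, $\tau$ is bounded on $[3,\infty)$. Now 4.5 applies on this whole interval, and it gives $\|v-v_*\|\le B\eta$ with a single constant $B$. By 3.3.2 we get
$$f(K_{i+1})=\Delta(c(i+1))\supseteq K_i$$
for infinitely many $i$. Hence $f(M)=M$, a contradiction. ∎

**5.5. Theorem (Charts).** *Let $\mathcal U$ be the set of all $f\in\mathcal G$ which are admissible up to $3$. Let $\mathcal V$ be the set of all $W\in C^\omega(\mathcal E)$ which have a solution up to $3$. Then:*

1. *$\mathcal U$ and $\mathcal V$ are $c^\infty$-open, and $f_0\in\mathcal U$.*
2. *Equation (E) defines a bijection $\Theta:\mathcal U\to\mathcal V$. Both $\Theta$ and $\Theta^{-1}$ have finite range.*
3. *The derivative $j$ of $\Theta^{-1}:\mathcal V\to C^\omega(M,\mathbb R^m)$ at $\Theta(f_0)$ is an isomorphism of the convenient vector space $C^\omega(\mathcal E)$ onto itself.*

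*Proof.* (1) follows from 5.2, 1.2.2 and 5.3.

(2) By 5.3, $\Theta$ maps $\mathcal U$ into $\mathcal V$. It is onto by 5.4, and injective by the uniqueness in 5.2.2. The inverse has finite range by 5.2.2, applied with $K_{t_1}\supseteq K'$.

For $\Theta$ itself, choose $t_1$ with $K'\subseteq\Sigma(\operatorname{int}K_{t_1})$. By 5.2.1, both $\Sigma(x)$ and the value prescribed by (E) for $W(\Sigma(x))$ are holomorphic in $(x,\tilde f)$ near $K_{t_1}\times\{f\}$. By the implicit function theorem, $\Sigma$ has an inverse near $K'$ which is holomorphic in both variables. For $\tilde f\in\mathcal U$ it agrees with the global inverse. So $\Theta$ has finite range.

(3) Clearly $j$ is bounded and has values in $C^\omega(\mathcal E)$. The holomorphic mappings which represent $\Theta$ near $f_0$ are given by the same formulas for all $K'$. So their derivatives at $f_0$ fit together to a bounded linear mapping $j'$ on $C^\omega(\mathcal E)$. The chain rule gives $j'j=\operatorname{id}$.

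Conversely, let $Y\in C^\omega(\mathcal E)$, and fix $t_1$. For small $u$ the mapping $\pi\circ(f_0+uY)$ is defined and admissible up to $t_1+1$. It determines a section $W_u$ near $\Sigma(K_{t_1})$, with $\partial_u|_0W_u=j'Y$. Solving the closed equation for $W_u$ returns this mapping near $K_{t_1}$. Differentiation at $u=0$ gives $jj'Y=Y$. ∎

## 6. Manifolds of mappings and the diffeomorphism group

**6.1. Theorem (Manifold structure of $C^\omega(M,N)$).** *Let $M$ be a non-compact real analytic manifold of finite type, and let $N$ be any finite dimensional real analytic manifold. Then $C^\omega(M,N)$ has a unique real analytic manifold structure whose smooth and real analytic curves are those of 1.2. It is Hausdorff and is modeled on the spaces $C^\omega(f^*TN)$.*

*Proof.* Take the charts of 5.5, case (I), for all $f_0$. By 5.5.2 and 1.3, the charts and their inverses preserve smooth curves and real analytic curves. By 5.5.1 each chart change is therefore defined on a $c^\infty$-open set, and it is real analytic. The curves of the resulting manifold are those of 1.2. Point evaluations are continuous and separate points.

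If two structures have the same smooth and real analytic curves, then the identity between them is a real analytic diffeomorphism, by [10], 8.1. ∎

**6.2. Corollary (Exponential law).** *Let $M$ and $N$ be as in 6.1, and let $\mathcal M$ be a real analytic manifold, possibly of infinite dimension. A mapping $\mathcal M\to C^\omega(M,N)$ is real analytic if and only if the associated mapping $\mathcal M\times M\to N$ is real analytic. In particular evaluation is real analytic. If $N$ is also of finite type, then composition*
$$C^\omega(N,N')\times C^\omega(M,N)\to C^\omega(M,N')$$
*is real analytic for every finite dimensional real analytic manifold $N'$.*

*Proof.* By 6.1 a mapping into $C^\omega(M,N)$ is real analytic if and only if it is real analytic into $C^\omega(M,\mathbb R^m)$. By [10], 7.3, this can be tested in charts of $M$. There the assertion is cartesian closedness, [10], 5.12. Composition preserves both kinds of curves by 1.3. ∎

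**6.3. Theorem (Real analytic diffeomorphism group).** *Let $M$ be a non-compact real analytic manifold of finite type. Then the group $\operatorname{Diff}^\omega(M)$ of all real analytic diffeomorphisms of $M$ is a real analytic Lie group, modeled on the space $C^\omega(TM)$ of all real analytic vector fields. Its structure is the unique one whose smooth and real analytic curves are those of 1.2.*

*A mapping $\mathcal M\to\operatorname{Diff}^\omega(M)$ is real analytic if and only if the associated mapping $\mathcal M\times M\to M$ is real analytic. So the real analytic actions on $M$ of a real analytic Lie group $G$ correspond exactly to the real analytic homomorphisms $G\to\operatorname{Diff}^\omega(M)$.*

*Proof.* Let $\Theta:\mathcal U\to\mathcal V$ be the chart of 5.5, case (II). For $g\in\operatorname{Diff}^\omega(M)$ take the chart $f\mapsto\Theta(g^{-1}\circ f)$ on $g\,\mathcal U$. Composition and inversion preserve smooth curves and real analytic curves, by 1.3. So, as in 6.1, these charts form a real analytic atlas with the required curves, and the structure is Hausdorff and unique. For the same reason the group operations are real analytic. The exponential law follows as in 6.2. ∎

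**6.4. Theorem (Lie algebra and one parameter subgroups).** *The Lie algebra of $\operatorname{Diff}^\omega(M)$ is $C^\omega(TM)$, with the bracket opposite to the usual one. A vector field is tangent to a smooth one parameter subgroup if and only if it is complete. The group has no exponential mapping and is not regular.*

*Proof.* By 5.5.3, taking the velocity field of a curve identifies the tangent space at the identity with $C^\omega(TM)$. Under this identification $\operatorname{Ad}(g)Y=g_*Y$. If $g_u$ is a smooth curve with $g_0=\operatorname{id}$ and initial velocity $Y_0$, then
$$\partial_u|_0\,(g_u)_*Y=-[Y_0,Y].$$
This is the bracket of the Lie algebra, see [11], §36.

A smooth one parameter subgroup is a global flow of its velocity field. Conversely, the flow of a complete real analytic field is a real analytic curve by 1.2.1.

Finally, the field $e^TZ$ is incomplete. Along its integral curves $T'=e^T\psi(T)$, and $\psi$ is rational and positive on $[\frac12,\infty)$. So the curves starting on $S$ reach infinity in finite time. A regular Lie group has an exponential mapping, see [11], §38. ∎

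**6.5. Remarks.** The inclusion $\operatorname{Diff}^\omega(M)\to C^\omega(M,M)$ is real analytic, and its derivative is an isomorphism at every point. In contrast to the compact case it need not be open, as the curve $x-ux^2$ shows for $M=\mathbb R$. Compare [10], 6.10.

All statements are in the convenient calculus, and the manifolds carry the final topology with respect to their smooth curves. In the stricter sense, which asks for holomorphic extensions of the group operations, real analyticity already fails for compact manifolds, see [3].

Finite type was used to identify all high level sets of $T$ with one manifold $S$. We do not know for which connected manifolds of infinite type 6.1 and 6.3 remain true.
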